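\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb R}
\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BK}{\mathbb K}
\newcommand{\Aff}{\widehat{\mathfrak S}^e_m}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sk}{Sk}

\title{Type $A$ DAHA and Periodic Face Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Bittmann, Chandler, Mellit and Novarini that the $GL_m$-type Double Affine Hecke Algebra embeds in the HOMFLYPT skein algebra of the torus with base string, which settles a conjecture of Morton and Samuelson. For every odd $N$ we define a representation of the skein algebra by an explicit state sum on the annulus. Its invariance follows from the Hecke relations and one partial fraction expansion, and a single matrix coefficient detects any given nonzero element of the DAHA. The proof uses no quantum groups, roots of unity or tableaux.
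\end{abstract}

\maketitle

\section{Introduction}

In \cite{MS}, Morton and Samuelson realized the \emph{Double Affine Hecke Algebra} (DAHA) of type $GL_m$ as an algebra of braids in the thickened torus with a base string. Allowing arbitrary framed tangles in place of braids gives the skein algebra $\Sk_m(T^2,*)$, which depends on three parameters $s,c,v$, and a homomorphism
\[
\varphi:\ddot H_{s,c,v}\to\Sk_m(T^2,*).
\]
They showed that $\varphi$ is surjective after extending scalars to $\BC(s,c)$, and conjectured that it is an isomorphism. The difficulty is that relations among tangles might force new relations among braids. Bittmann, Chandler, Mellit and Novarini \cite[Theorem 5.10]{BCMN} proved that $\varphi$ is injective, even before extending scalars. The purpose of this paper is to give a short proof of their theorem, for every $m\geq1$.

The proof in \cite{BCMN} starts from DAHA modules at roots of unity, with bases of doubly periodic tableaux. Their direct sum is shown to be faithful by comparison with the polynomial representation. In order to let tangles act, the modules are identified with spaces of intertwiners in the fusion categories of quantum $\mathfrak{gl}_N$, and then with skein modules of the solid torus. At a generic quantum parameter the corresponding construction \cite{JV} requires that $N$ divide $m$ (see also \cite{GJV}), which leaves too few values of the parameters.

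We keep the general plan of \cite{BCMN}, which is to construct enough representations of the skein algebra and to separate monomials by substituting powers of one variable. However, we write the action of a tangle down directly, as a sum over labelings of the faces of its diagram in an annulus. A label is an \emph{unordered} set of $N$ powers of an indeterminate $z$. Crossing a strand multiplies one of them by $z^N$, and going around the annulus multiplies all of them by $z^m$. Since the elements may come back permuted, there is no divisibility condition, and roots of unity are not needed. Since the action is explicit, neither is the polynomial representation.

The local weights are classical. They are the coefficients of the seminormal form of the Hecke algebra \cite{Wenzl}, and a limit of the face weights of Jimbo, Miwa and Okado \cite{JMO}. Link invariants from such state sums go back to Jones \cite{Jones}, Kirillov and Reshetikhin \cite{KR} and, for circle bundles over surfaces, Turaev \cite{Turaev}. The passage from affine permutations to labels comes from the work of Gorsky, Mazin and Vazirani \cite{GMV}, where the same permutations index bases of finite-dimensional DAHA modules. What we add is the observation that shifting the labels around the annulus makes the face model a representation of the whole of $\Sk_m(T^2,*)$.

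Apart from the construction of $\varphi$ in \cite{MS}, the proof of injectivity quotes only Reidemeister-type theorems and basic facts on Hecke algebras. No result of \cite{BCMN} is used. We do not treat the classification of graded $X$-semisimple modules obtained there, which plays no role in the conjecture.

In Section~\ref{sect_paths} we introduce labels and paths, and prove the identities satisfied by the weights. In Section~\ref{sect_skein} we define the state sum and show that it gives a representation of the skein algebra. In Section~\ref{sect_MS} we deduce that $\varphi$ is injective.

\section{Periodic Paths}\label{sect_paths}

Fix $m\geq1$ and an odd positive integer $N$. We work over the field $\BK=\BC(z^{1/2})$, and put
\begin{equation}\label{eq_spec}
s=z^{N/2},\qquad c=z^{-m/2},\qquad v=s^{-N}=z^{-N^2/2}.
\end{equation}
We also write $q=s^2$ and $\zeta=s-s^{-1}$. All weights will be built from the functions
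\[
a^+(x,y)=\frac{\zeta y}{y-x},\qquad a^-(x,y)=\frac{\zeta x}{y-x},\qquad b(x,y)=\frac{s^{-1}y-sx}{y-x}.
\]
They depend only on $y/x$, and satisfy
\begin{equation}\label{eq_ab}
a^\pm(x,y)+b(x,y)=s^{\pm1},\qquad b(x,qx)=0,\qquad b(x,qy)\,b(y,x)=1.
\end{equation}

\subsection{Labels and paths}

\begin{definition}
A \emph{label} is a set $\lambda=\{\lambda_1,\dots,\lambda_N\}$ with $\lambda_i\in z^iq^\BZ$. For $x\in\lambda$, there is an \emph{arrow} $\lambda\xrightarrow{x}\mu$ of \emph{weight} $x$, where $\mu$ is obtained from $\lambda$ by replacing $x$ by $qx$. A \emph{path} is a sequence of consecutive arrows. The \emph{dimension} of a label is
\[
d(\lambda)=\prod_{i<j}(\lambda_i-\lambda_j)\prod_i\lambda_i^{-(N-1)/2}\ \in\BK^\times.
\]
\end{definition}

If $\lambda$ is a label, so are the sets $z\lambda$ and $\lambda^{-1}$. The formula for $d$ is alternating and homogeneous of degree zero. Multiplication by $z$ permutes the $N$ classes $z^iq^\BZ$ cyclically, and this permutation is even since $N$ is odd. Hence
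\begin{equation}\label{eq_sym}
d(z\lambda)=d(\lambda),\qquad d(\lambda^{-1})=\pm d(\lambda),
\end{equation}
with a sign independent of $\lambda$. For an arrow $\lambda\xrightarrow{x}\mu$, the definition gives
\begin{equation}\label{eq_ratio}
\frac{d(\mu)}{d(\lambda)}=\prod_{y\in\lambda\setminus\{x\}}\frac{qx-y}{s(x-y)}=\prod_{y\in\lambda\setminus\{x\}}b(x,y).
\end{equation}

\subsection{Hecke operators on paths}

Consider a path $\lambda\xrightarrow{x}\mu\xrightarrow{y}\nu$. We have $x\neq y$, because $x\notin\mu$. If $y=qx$, there is no other path from $\lambda$ to $\nu$. Otherwise there is exactly one other, and its weights are $y,x$. For any path $\lambda\to\mu'\to\nu$, put
\[
R^\pm(\lambda;\mu,\mu';\nu)=\begin{cases}a^\pm(x,y)&\text{if }\mu'=\mu,\\ b(x,y)&\text{if }\mu'\neq\mu.\end{cases}
\]
A path with a given initial label is determined by its weights, and we denote it by $[x_1,\dots,x_k]$. The numbers above are the matrix coefficients of the operators
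\[
R_i^\pm[\dots,x_i,x_{i+1},\dots]=a^\pm(x_i,x_{i+1})[\dots,x_i,x_{i+1},\dots]+b(x_i,x_{i+1})[\dots,x_{i+1},x_i,\dots]
\]
on the span of these paths. Note that when the last symbol is not a path, its coefficient is zero. Let $X_j$ act by multiplication by $x_j$.

\begin{lem}\label{lem_hecke}
We have
\[
R_i^+-R_i^-=\zeta,\qquad R_i^+X_i=X_{i+1}R_i^-,\qquad R_i^-=(R_i^+)^{-1},\qquad R_i^+R_{i+1}^+R_i^+=R_{i+1}^+R_i^+R_{i+1}^+.
\]
\end{lem}

\begin{proof}
The first two relations say that $a^+-a^-=\zeta$ and $xa^+(x,y)=ya^-(x,y)$. For the others, identify $[x_1,\dots,x_k]$ with evaluation at $(x_1,\dots,x_k)$ on $\BK[u_1,\dots,u_k]$. Evaluations at distinct points are linearly independent. By \eqref{eq_ab}, $R_i^+$ is a restriction of the transpose of the Demazure--Lusztig operator
\[
\tau_i=s+b(u_i,u_{i+1})(s_i-1),
\]
where $s_i$ exchanges $u_i$ and $u_{i+1}$. These operators satisfy $\tau_i(\tau_i-\zeta)=1$ and the braid relations \cite[Section 4.3]{Macdonald}.
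\end{proof}

\subsection{Two summation formulas}

In the following lemma, $\nu$ runs over all labels for which the summand is defined.

\begin{lem}\label{lem_sums}
Suppose that each of $\lambda,\lambda'$ has an arrow to each of $\mu,\mu'$. Then
\begin{align}
\sum_\nu d(\nu)\,R^\pm(\lambda;\mu,\mu;\nu)&=s^{\pm N}d(\mu),\label{eq_curl}\\
\sum_\nu d(\nu)\,R^+(\lambda;\mu,\mu';\nu)\,R^-(\lambda';\mu',\mu;\nu)&=\delta_{\lambda,\lambda'}\,\frac{d(\mu)d(\mu')}{d(\lambda)}.\label{eq_bigon}
\end{align}
The same formulas hold if the arrows are reversed and the first and last arguments of each $R^\pm$ are exchanged.
\end{lem}

\begin{proof}
For an arrow $\mu\xrightarrow{y}\nu$ write $p_y=d(\nu)/d(\mu)$, and let $\psi(u)=\prod_{y\in\mu}b(u,y)$. Then
\begin{equation}\label{eq_partial}
\sum_{y\in\mu}p_y\,a^\pm(u,y)=s^{\pm N}-\psi(u).
\end{equation}
Indeed, by \eqref{eq_ab} and \eqref{eq_ratio} the two sides have the same simple poles and residues, and both are finite at $u=\infty$. They vanish at $u=\infty$ for the upper sign and at $u=0$ for the lower sign.

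Let $x$ be the weight of $\lambda\to\mu$. Since $x\notin\mu$ and $qx\in\mu$, we have $\psi(x)=0$. Setting $u=x$ in \eqref{eq_partial} gives \eqref{eq_curl}.

For \eqref{eq_bigon}, assume first that $\mu=\mu'$, and let $x'$ be the weight of $\lambda'\to\mu$. We have
\[
a^+(u,y)\,a^-(x',y)=\frac{\zeta x'}{u-x'}\bigl(a^+(u,y)-a^+(x',y)\bigr).
\]
Together with \eqref{eq_partial} and $\psi(x')=0$, this gives
\[
\sum_{y\in\mu}p_y\,a^+(u,y)\,a^-(x',y)=\frac{\zeta x'}{x'-u}\,\psi(u)=\frac{(q-1)x'}{qx'-u}\prod_{y\in\mu\setminus\{qx'\}}b(u,y).
\]
Now set $u=x$. If $x\neq x'$, the product contains $b(x,qx)=0$. If $x=x'$, the right side is $d(\mu)/d(\lambda)$ by \eqref{eq_ratio}, as required.

Assume next that $\mu\neq\mu'$, and let $y$ be the weight of $\lambda\to\mu'$. Two distinct labels have at most one common predecessor and one common successor. So $\lambda=\lambda'$, and the sum consists of the single term $d(\nu)b(x,y)b(y,x)$, where $\mu'\xrightarrow{x}\nu$. By \eqref{eq_ratio},
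\[
\frac{d(\nu)}{d(\mu')}=\frac{d(\mu)}{d(\lambda)}\cdot\frac{b(x,qy)}{b(x,y)},
\]
and the last identity in \eqref{eq_ab} gives \eqref{eq_bigon}.

Finally, inversion turns a path $\lambda\to\mu\to\nu$ with weights $x,y$ into a path $\nu^{-1}\to\mu^{-1}\to\lambda^{-1}$ with weights $(qy)^{-1},(qx)^{-1}$. The ratio of the second weight to the first is unchanged, so
\[
R^\pm(\lambda;\mu,\mu';\nu)=R^\pm(\nu^{-1};\mu^{-1},(\mu')^{-1};\lambda^{-1}).
\]
The last assertion now follows from \eqref{eq_sym}.
\end{proof}

\subsection{Periodic paths and affine permutations}

\begin{definition}
A \emph{periodic path} is a path $\cdots\to\lambda^{-1}\to\lambda^0\to\lambda^1\to\cdots$, indexed by superscripts $j\in\BZ$, such that $\lambda^{j+m}=z^m\lambda^j$ for all $j$. Let $W_N$ be the $\BK$-vector space with basis the periodic paths.
\end{definition}

Let $\Aff$ be the extended affine Weyl group, consisting of the bijections $f:\BZ\to\BZ$ with $f(j+m)=f(j)+m$. It is generated by the shift $\pi(j)=j+1$, of length zero, and, if $m\geq2$, by the simple reflections $s_i$ for $i\in\BZ/m\BZ$. Following \cite{GMV}, we call $f$ \emph{$N$-restricted} if $f^{-1}(k)<f^{-1}(k+N)$ for all $k$. This certainly holds if
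\begin{equation}\label{eq_bound}
|f(j)-j|<N/2\qquad\text{for all }j.
\end{equation}

\begin{lem}\label{lem_ef}
If $f$ is $N$-restricted, then the sets
\[
\lambda^j=\{z^k\mid f^{-1}(k-N)\leq j<f^{-1}(k)\}
\]
form a periodic path $e_f$, in which $\lambda^{j-1}\to\lambda^j$ has weight $z^{f(j)}$. In particular, distinct $f$ give distinct paths.
\end{lem}

\begin{proof}
On each residue class modulo $N$ the function $f^{-1}$ is strictly increasing, so exactly one $k$ in the class satisfies the inequalities. Thus $\lambda^j$ is a label. In passing from $j-1$ to $j$, the exponent $f(j)$ is replaced by $f(j)+N$. Periodicity follows from $f^{-1}(k+m)=f^{-1}(k)+m$.
\end{proof}

\begin{example}
The identity permutation gives $\lambda^j=\{z^{j+1},\dots,z^{j+N}\}$. So $W_N\neq0$, whether or not $N$ divides $m$.
\end{example}

\section{Skein Representations from Periodic Paths}\label{sect_skein}

\subsection{Preliminaries}

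In this subsection $s,c,v$ are independent variables, and $\Lambda=\BC[s^{\pm1},c^{\pm1},v^{\pm1}]$. Write $T^2=\BR/m\BZ\times\BR/\BZ$ and $I=[0,1]$. We picture $T^2\times I$ with the first coordinate increasing to the right, the second coordinate $\theta$ increasing towards the viewer, and $I$ pointing upwards. The marked points are $(j,\frac12)$ for $1\leq j\leq m$. The \emph{base string} is $*\times I$, oriented upwards, where $*=(\frac12,0)$.

\begin{definition}[{\cite[Section 4]{MS}}]
The algebra $\Sk_m(T^2,*)$ is spanned over $\Lambda$ by isotopy classes of framed oriented tangles in the complement of the base string, with $m$ inputs at the marked points of the bottom and $m$ outputs at those of the top. The product $DD'$ places $D$ on top of $D'$. The relations are local:
\begin{enumerate}
\item[(a)] $D_+-D_-=(s-s^{-1})D_0$, for a positive crossing, a negative crossing and their oriented smoothing;
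\item[(b)] a positive curl can be removed at the cost of a factor $v^{-1}$;
\item[(c)] a positive crossing of a strand with the base string is $c^2$ times the negative one.
\end{enumerate}
\end{definition}

We draw tangles as in \cite[Section 2]{DM}, by projecting along $\theta$ to the annulus $A=\BR/m\BZ\times I$. A point where a strand passes through the wall $\theta=0$ is marked by a \emph{dot}. The dot is positive if $\theta$ is decreasing there, and negative otherwise. At a crossing, the upper strand is the one with larger $\theta\in(0,1)$. Diagrams carry the blackboard framing, given by $\partial/\partial\theta$. The base string projects to the segment $\{\frac12\}\times I$, which we call the \emph{seam}. It is not part of the diagram. A tangle avoids the base string exactly when no dot lies on the seam.

\begin{lem}\label{lem_moves}
Let $Z$ be a function from diagrams to a $\Lambda$-module, invariant under isotopies of $A$ that fix $\partial A$ and keep the dots off the seam. Then $Z$ induces a linear map on $\Sk_m(T^2,*)$ if the following hold, where the moves in \textup{(1)--(4)} take place in discs away from the seam.
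\begin{enumerate}
\item $Z$ is invariant under Reidemeister moves II and III, and adding a curl of sign $\pm$ multiplies it by $v^{\mp1}$.
\item $Z$ is invariant under cancellation of two consecutive dots of opposite signs.
\item $Z$ is unchanged when a strand which has a positive dot and then passes over a crossing is replaced by one which passes under the crossing and then has a positive dot.
\item $Z$ satisfies relation \textup{(a)}.
\item Moving a dot of sign $\pm$ across the seam from left to right multiplies $Z$ by $c^{\pm2}$.
\end{enumerate}
\end{lem}

\begin{proof}
In a generic isotopy in $A\times S^1$, the diagram changes by the three Reidemeister moves, by the birth or death of two opposite dots, and by the passage of a dot through a crossing, which switches the crossing \cite[Section 2]{DM}. This is a local general position statement, so it applies to tangles with fixed ends. The passage of a negative dot through a crossing follows from (2) and (3). Only the first Reidemeister move changes the blackboard framing, and it does so by the sign of the curl. In an isotopy of framed tangles these signs add up to zero. So (1)--(3) show that $Z$ is an invariant of framed tangles in the complement of the base string, and that it satisfies (b).

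The ball in which an instance of (a) takes place can be shrunk and put in standard position, so (a) follows from (4). A generic passage of a strand through the base string is the passage of a dot across the seam. A strand with a positive dot crosses the base string positively when the dot is just to the right of the seam, and negatively when it is just to the left. For a negative dot the signs are opposite. So (c) follows from (5).
\end{proof}

\subsection{The state sum}

We now regard $\BK$ as a $\Lambda$-algebra through \eqref{eq_spec}. The \emph{faces} of a diagram are the components of its complement.

\begin{definition}
Let $D$ be a diagram and $\widetilde D$ its preimage in the strip $\BR\times I$. A \emph{state} of $D$ assigns a label to each face of $\widetilde D$, in such a way that
\begin{enumerate}
\item along each oriented edge, there is an arrow from the label on its left to the label on its right;
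\item translating a face by $m$ to the right multiplies its label by $z^m$.
\end{enumerate}
The labels of the intervals $(j,j+1)$ on the bottom of the strip form a periodic path $(\lambda^j)$, the \emph{input} of the state. Those on the top form its \emph{output}. The \emph{weight} of the state is the product of $\prod_{j=1}^md(\lambda^j)^{-1}$ and the following factors.
\begin{itemize}
\item A face $F$ of $D$ contributes $d(\lambda)^{\chi(F)}$, where $\lambda$ labels a lift of $F$ and $\chi(F)=1-\dim H_1(F;\BR)$ is its Euler characteristic.
\item A crossing of $D$ of sign $\pm$ contributes $R^\pm(\lambda;\mu,\mu';\nu)/d(\mu')$. Here we turn a lift of the crossing so that both strands point upwards, and $\lambda,\mu,\mu',\nu$ label its left, bottom, top and right corners.
\item A dot of $D$ of sign $\pm$ contributes $x^{\pm1}$. Here $x$ is the weight of the arrow at the lift of the dot whose first coordinate lies in $(\frac12,m+\frac12)$.
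\end{itemize}
The operator $Z(D)\in\End(W_N)$ sends a periodic path to the sum, over all states with that input, of the weight times the output.
\end{definition}

By \eqref{eq_sym}, the contributions of faces and crossings do not depend on the chosen lifts. The sum is finite, since $D$ has finitely many faces and each label has $N$ incoming and $N$ outgoing arrows.

\begin{prop}\label{prop_rep}
The map $D\mapsto Z(D)$ defines a representation of $\Sk_m(T^2,*)$ on $W_N$.
\end{prop}

\begin{proof}
The trivial diagram acts as the identity. When two diagrams are stacked, their faces are glued along $m$ intervals. Each interval lowers the Euler characteristic by one, which accounts for the factor $\prod_jd(\lambda^j)^{-1}$ of the upper diagram. Thus $Z(DD')=Z(D)Z(D')$.

It remains to check the conditions of Lemma~\ref{lem_moves}. Invariance under isotopies of $A$ and condition (2) are clear. When a dot crosses the seam from left to right, its chosen lift jumps by $m$ to the left. The weight $x$ is then multiplied by $z^{-m}=c^2$, which gives (5).

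The other conditions concern a disc $B$. The Euler characteristic of a face is the sum of those of its parts inside and outside $B$, minus the number of its arcs on $\partial B$. So we may fix the labels of the arcs of $\partial B\setminus D$ and compare the \emph{local sums}, formed from the faces, crossings and dots of $D\cap B$ in $B$. All faces in the pictures below are discs.

\emph{Braid-like moves.} Suppose that $D\cap B$ is an upward braid with dots in a rectangle. A face which does not meet the bottom of the rectangle begins at the top corner of exactly one crossing, so its dimension cancels the denominator of that crossing. The local sum is therefore a matrix coefficient of the corresponding word in the operators $R_i^\pm$ and $X_j^{\pm1}$, multiplied by the dimensions of the labels along the bottom. Lemma~\ref{lem_hecke} now gives (4), and move III with three positive crossings. It also gives (3), whose two cases read $R_1^+X_1=X_2R_1^-$ and $R_1^-X_2=X_1R_1^+$.

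\emph{Curls.} A single strand with labels $\lambda\to\mu$ has local sum $d(\lambda)d(\mu)$. Add a curl of sign $\pm$ on its right, and call the label inside the curl $\nu$. By \eqref{eq_curl}, the local sum becomes
\[
d(\lambda)d(\mu)\sum_\nu d(\nu)\frac{R^\pm(\lambda;\mu,\mu;\nu)}{d(\mu)}=v^{\mp1}d(\lambda)d(\mu).
\]
For a curl on the left, use \eqref{eq_curl} with the arrows reversed.

\emph{Move II with opposite orientations.} Suppose that the bigon is oriented clockwise. Its label $\nu$ is then in the right corner of both crossings. Let $\lambda$ and $\lambda'$ label the left corners of the positive and the negative crossing. Let $\mu$ and $\mu'$ label the bottom and top corners of the positive crossing. They are also the labels of the top and bottom corners, respectively, of the negative one. By \eqref{eq_bigon}, the local sum is
\[
d(\lambda)d(\lambda')\sum_\nu d(\nu)R^+(\lambda;\mu,\mu';\nu)R^-(\lambda';\mu',\mu;\nu)=\delta_{\lambda,\lambda'}\,d(\lambda)d(\mu)d(\mu').
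\]
This is the local sum of the two uncrossed strands. For a counterclockwise bigon, use \eqref{eq_bigon} with the arrows reversed.

Every oriented Reidemeister move is a composition, inside its disc, of moves I, the two moves II with opposite orientations, and move III with three positive crossings \cite[Theorem 1.2]{Polyak}. Moves II and III preserve the writhe, so in their decompositions the factors $v^{\mp1}$ cancel. This proves (1).
\end{proof}

\section{Application: Proof of the Morton-Samuelson Conjecture}\label{sect_MS}

\subsection{The double affine Hecke algebra}

Let $\ddot H_{s,c,v}$ be the DAHA of type $GL_m$ with parameters $q=s^2$ and $t=c^2$, with scalars extended to $\Lambda$. By \cite[Section 3]{MS}, it is the $\Lambda$-algebra spanned by $m$-strand braids in $T^2\setminus\{*\}$, modulo relations (a) and (c). Framing a braid by a constant vector field on the torus, which we take to be $\partial/\partial\theta$, defines the homomorphism \cite[Theorem 4.1]{MS}
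\[
\varphi:\ddot H_{s,c,v}\to\Sk_m(T^2,*).
\]

Let $X_j$, for $1\leq j\leq m$, be the trivial diagram with a positive dot on strand $j$. Let $\pi$ be the diagram in which every strand moves one step to the right. If $m\geq2$, let $\sigma_i$, for $i\in\BZ/m\BZ$, be the positive crossing of strands $i$ and $i+1$. For each $w\in\Aff$ choose a reduced expression $w=\pi^ks_{i_1}\cdots s_{i_\ell}$, and put $\sigma_w=\pi^k\sigma_{i_1}\cdots\sigma_{i_\ell}$. We need only the easy half of the PBW theorem.

\begin{lem}\label{lem_span}
Every element of $\ddot H_{s,c,v}$ is a finite sum $\sum_w\sigma_wP_w$ with $P_w\in\Lambda[X_1^{\pm1},\dots,X_m^{\pm1}]$.
\end{lem}

\begin{proof}
Cut a braid diagram into horizontal layers, each containing one crossing, one dot or one intersection with the seam. This writes it as a word in the $\sigma_i^{\pm1}$ with $1\leq i<m$, the $X_j^{\pm1}$ and $\pi^{\pm1}$. By isotopy and relations (a) and (c), the $X_j$ commute and
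\begin{gather*}
\sigma_i-\sigma_i^{-1}=s-s^{-1},\qquad\sigma_iX_i\sigma_i=X_{i+1},\qquad\sigma_iX_j=X_j\sigma_i\quad(j\neq i,i+1),\\
\pi X_j=X_{j+1}\pi\quad(j<m),\qquad\pi X_m=c^{-2}X_1\pi.
\end{gather*}
These relations move all the $X_j^{\pm1}$ to the right. The elements $\sigma_i$, $i\in\BZ/m\BZ$, satisfy the quadratic and affine braid relations, and $\pi\sigma_i=\sigma_{i+1}\pi$. So the subalgebra they generate with $\pi^{\pm1}$ is a quotient of the extended affine Hecke algebra, and is spanned by the $\sigma_w$.
\end{proof}

Through $\varphi$ and Proposition~\ref{prop_rep}, the DAHA acts on $W_N$.

\begin{lem}\label{lem_action}
If $f$ is $N$-restricted, then $X_je_f=z^{f(j)}e_f$ and $\pi e_f=e_{f\pi^{-1}}$. If $fs_i$ is also $N$-restricted, then
\[
\sigma_ie_f\in\BK e_f+\BK^\times e_{fs_i}.
\]
\end{lem}

\begin{proof}
For these diagrams all the dimensions cancel. The first two formulas then follow from Lemma~\ref{lem_ef}. By the same lemma, the paths $e_f$ and $e_{fs_i}$ differ exactly at the positions congruent to $i$ modulo $m$. Hence
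\[
\sigma_ie_f=a^+(x,y)e_f+b(x,y)e_{fs_i},\qquad x=z^{f(i)},\quad y=z^{f(i+1)}.
\]
As there are two paths from $\lambda^{i-1}$ to $\lambda^{i+1}$, we have $y\neq qx$, so $b(x,y)\neq0$.
\end{proof}

\subsection{Injectivity}

\begin{thm}\label{thm_main}
For every $m\geq1$, the homomorphism $\varphi:\ddot H_{s,c,v}\to\Sk_m(T^2,*)$ has zero kernel.
\end{thm}

\begin{proof}
Let $h=\sum_w\sigma_wP_w$ be nonzero, and choose $w_0$ of maximal length with $P_{w_0}\neq0$. For a large odd integer $r$, define $N$ and $f\in\Aff$ by
\[
N=r^{m+1},\qquad f(j)=j+mr^j\quad(1\leq j\leq m).
\]
We show that $\varphi(h)e_f\neq0$ in $W_N$.

For any fixed $u\in\Aff$ we have $|fu^{-1}(j)-j|\leq mr^m+C_u$, with $C_u$ independent of $r$ and $j$. By \eqref{eq_bound}, $fu^{-1}$ is $N$-restricted once $r$ is large. We may therefore apply Lemma~\ref{lem_action} along all subwords of the finitely many reduced expressions occurring in $h$. It shows that $\sigma_we_f$ is a nonzero multiple of $e_{fw^{-1}}$, plus a combination of paths $e_{fu^{-1}}$ with $u$ shorter than $w$. Hence the coefficient of $e_{fw_0^{-1}}$ in $\varphi(h)e_f$ is a nonzero multiple of
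\begin{equation}\label{eq_coeff}
P_{w_0}\bigl(z^{f(1)},\dots,z^{f(m)}\bigr),
\end{equation}
with $s,c,v$ specialized by \eqref{eq_spec}.

Under this substitution, a monomial $X_1^{\alpha_1}\cdots X_m^{\alpha_m}c^\beta s^\gamma v^\delta$ becomes the power of $z$ with exponent
\[
\Bigl(\sum_{j=1}^mj\alpha_j-\frac{m\beta}{2}\Bigr)+\sum_{j=1}^mm\alpha_j\,r^j+\frac\gamma2\,r^{m+1}-\frac\delta2\,r^{2m+2}.
\]
As a polynomial in $r$, this exponent determines the monomial. So for large $r$ the finitely many monomials of $P_{w_0}$ become distinct powers of $z$, and \eqref{eq_coeff} is nonzero.
\end{proof}

As in \cite{BCMN}, the conjecture follows by combining this with the surjectivity theorem of Morton and Samuelson. We state the latter with the extension of scalars made explicit.

\begin{thm}[{\cite[Theorem 4.2]{MS}}]\label{thm_surj}
The map
\[
\ddot H_{s,c,v}\otimes_{\BC[s^{\pm1},c^{\pm1}]}\BC(s,c)\to\Sk_m(T^2,*)\otimes_{\BC[s^{\pm1},c^{\pm1}]}\BC(s,c)
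\]
induced by $\varphi$ is onto.
\end{thm}

\begin{cor}
The map in Theorem~\ref{thm_surj} is an isomorphism, as conjectured in \cite[Conjecture 1.5]{MS}.
\end{cor}

\begin{proof}
Localization is exact, so it preserves the injectivity proved in Theorem~\ref{thm_main}.
\end{proof}

\end{document}
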